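# The Reliability Function of Gaussian Channels with Memory and Feedback under a Peak Power Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how fast the error probability of fixed-length codes can decay over parallel Gaussian channels with noiseless feedback when every codeword obeys a peak power constraint. The noise may be correlated across the channels and over time. For every continuous, positive definite noise spectrum and every positive rate, the reliability function is given by a recursion in two real variables, built from a risk-sensitive analogue of the Cover–Pombra optimization. The recursion is solved in closed form for the parallel Gaussian channel and for all first-order autoregressive moving-average noise. An example shows that in general the code must adapt its rate to the energy already spent. The key step is an exact duality at every blocklength: the optimal linear feedback matrix produces a causal test channel that limits all feedback codes, linear or not.

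## I. Introduction

A source communicates with a destination over $L$ additive Gaussian channels. At time $k$ it sends $\boldsymbol X_k\in\mathbb R^L$, and the destination receives

$$\boldsymbol Y_k=\boldsymbol X_k+\boldsymbol Z_k. \tag{1}$$

The noise is a zero-mean stationary Gaussian process, independent of the message, whose spectral density matrix $S(\omega)$ is continuous and positive definite. The source sees all past outputs, and each codeword must satisfy the peak power constraint

$$\sum_{k=1}^n\|\boldsymbol X_k\|^2\le nP. \tag{2}$$

When $S=\operatorname{diag}(N_1,\dots,N_L)$, this is the parallel Gaussian channel. Fong and Tan [1] proved that feedback leaves its first- and second-order coding rates unchanged. Their theorem concerns white noise and rates within $O(n^{-1/2})$ of capacity. It leaves open what feedback achieves at a fixed rate $R$ below capacity, and what happens for colored noise, where feedback can increase the capacity itself.

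For a single white channel with noise variance $N$, Pinsker [2] showed in 1968 that the best error exponent with feedback is Shannon's sphere-packing exponent [3] at all rates. That exponent can be written as

$$E_{\rm sp}(R,P,N)=\max_{0\le\theta<e^{-2R}/(2N)}\Big\{\theta P+\frac12\log\frac{1-2\theta Ne^{2R}}{1-2\theta N}\Big\}. \tag{3}$$

The main contribution of this paper is the best exponent for every channel of the form (1). For example, suppose $L=1$ and

$$Z_k+\beta Z_{k-1}=\sigma(U_k+\alpha U_{k-1}),\qquad |\alpha|,|\beta|<1, \tag{4}$$

with independent standard normal $U_k$. Then the best exponent at every rate $R>0$ is

$$E_{\rm sp}\big(R,P,N(R)\big),\qquad N(R)=\sigma^2\min_{z=\pm e^{-R}}\Big(\frac{1+\alpha z}{1+\beta z}\Big)^2. \tag{5}$$

For $\alpha=\beta$ this is Pinsker's exponent. It is positive exactly when $N(R)(e^{2R}-1)<P$, which is Kim's formula for the feedback capacity [5].

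### A. Related Work

Cover and Pombra [4] expressed the feedback capacity with colored noise as a limit of matrix optimizations. Kim [5] gave a spectral characterization and solved the case (4). Later work treats vector channels [6] and the structure of optimal schemes [7], [8]. These results use an expected power constraint, under which the Schalkwijk–Kailath scheme [9] has doubly exponentially small error. Wyner [10] showed that its error is only exponentially small under (2).

Without feedback, Ebert [11] found the sphere-packing exponent of the parallel Gaussian channel, which random coding attains above the critical rate. With feedback, Haroutunian's converse [12] uses one fixed test channel and is in general weaker than the sphere-packing bound. For discrete memoryless channels without a cost constraint, Nakiboğlu [13], following Augustin, obtained the sphere-packing bound by changing the test channel between subblocks. We know of no earlier determination of the reliability function with feedback under (2) for unequal noise variances or for colored noise.

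We use the test channels of [12] and the subblocks of [13]. Exponential moments of quadratic costs come from risk-sensitive control [14], and the filter in the Appendix is the minimum-entropy solution of $H^\infty$ control [15]. Steering a process along an auxiliary game is the method of Krasovskii and Subbotin [16], which we implement by Zinkevich's gradient algorithm [17]. The gain in Theorem 3 is similar in spirit to timid/bold coding [18].

### B. Paper Outline

Section II gives the definitions and the three theorems. Section III proves the duality and collects elementary facts. Section IV proves Theorem 1, and Section V proves Theorems 2 and 3. Section VI discusses the proof and its limits. The Appendix contains the calculation for (4).

### C. Notation

Logarithms are natural, $x^+=\max\{x,0\}$, and $\mathcal N(y;\mu,v)$ is the normal density with mean $\mu$ and variance $v$. The symbol $\preceq$ denotes the semidefinite order. An $Lm\times Lm$ matrix is divided into $L\times L$ blocks indexed by time. It is *causal* if it is block lower triangular, and *strictly causal* if its diagonal blocks also vanish. Whenever $\rho$ appears, $s=1+\rho$.

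We write $\mathsf T_m(S)$ for the block Toeplitz matrix with symbol $S$, and $K_m$ for the covariance of $(\boldsymbol Z_1,\dots,\boldsymbol Z_m)$ given $(\boldsymbol Z_k)_{k\le0}$. Thus $K_m\preceq\mathsf T_m(S)$. The extreme eigenvalues of $S(\omega)$ over all $\omega$ are $N_{\min}$ and $N_{\max}$, and

$$\bar\theta=\frac1{2N_{\min}}.$$

We use two classical facts about continuous positive symbols [19]. The least eigenvalue of $\mathsf T_m(S)$ tends to $N_{\min}$. For scalar $S$, the quantity $\frac1m\log\det\mathsf T_m(S)$ tends from above to $\int\log S\,\frac{d\omega}{2\pi}$.

## II. Gaussian Channels with Memory and Feedback

**Definition 1.** An $(n,M,P)$-feedback code has a message $w$ uniform on $\{1,\dots,M\}$, encoders $\boldsymbol X_k=f_k(w,\boldsymbol Y^{k-1})$ that satisfy (2) for every message and output sequence, and a decoder based on $\boldsymbol Y^n$. The infimum of the average error probability over such codes is $\varepsilon^*(n,M,P)$.

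Requiring (2) only almost surely gives the same $\varepsilon^*$, because an encoder can fall silent before a violation.

**Definition 2.** Let $\underline E(R,P)$ and $\overline E(R,P)$ be the lower and upper limits of $-\frac1n\log\varepsilon^*(n,\lceil e^{nR}\rceil,P)$. The *reliability function* is $E_{\rm fb}(R,P)=\lim_{R'\uparrow R}\underline E(R',P)$.

**Definition 3.** For $\rho>0$ let

$$\psi_\rho(\lambda)=\begin{cases}\dfrac\rho2\log(\rho\lambda)-\dfrac s2\log\dfrac{s\lambda}{1+\lambda},&\lambda>1/\rho,\\[1mm]0,&\lambda\le1/\rho.\end{cases}$$

For $\theta>0$, call a strictly causal matrix $B$ *admissible* if

$$\Omega_B=(I-B)^tK_m^{-1}(I-B)-2\theta B^tB\succ0.$$

Let $\lambda_1,\dots,\lambda_{Lm}$ be the eigenvalues of $\Omega_B(\frac1{2\theta}I-K_m)$, which are real. Define

$$A_m(\rho,\theta)=\sup_{B\text{ admissible}}\Big\{\frac12\log\det(K_m\Omega_B)+\sum_i\psi_\rho(\lambda_i)\Big\}, \tag{6}$$

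$$A(\rho,\theta)=\limsup_{m\to\infty}\frac{A_m(\rho,\theta)}m,\qquad \Lambda(\theta,r)=\sup_{\rho>0}\{\rho r-A(\rho,\theta)\}\quad(r\ge0). \tag{7}$$

Set $\Lambda(0,r)=0$.

We will see that $\Lambda(\theta,r)$ controls the log-moment generating function of the energy spent by a linear scheme of rate $r$. Running one such scheme until the energy is exhausted gives the exponent

$$E_1(R,P)=\sup_{0\le\theta<\bar\theta}\{\theta P-\Lambda(\theta,R)\}. \tag{8}$$

The source may also change its scheme as it goes. The following game describes this option.

**Definition 4.** A *state* $(R,P)\in\mathbb R\times[0,\infty)$ records the information still to be sent and the energy still available. A *move* is a triple $(\theta,r,b)$ with $0<\theta<\bar\theta$, $r\ge0$, $\Lambda(\theta,r)<\infty$ and $0\le b\le P$. Put $c(e)=[\theta e-\Lambda(\theta,r)]^+$. An adversary replies to the move in one of two ways:

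- it *delivers* with an energy $e\in[0,b]$, pays $c(e)$, and the state becomes $(R-r,P-e)$;
- it *aborts*, pays $c(b)$, and the state becomes $(R,P-b)$.

Let $G_0(R,P)=\bar\theta P\,\mathbf 1\{R\le0\}$ and

$$G_j(R,P)=\sup_{(\theta,r,b)}\min\Big\{\inf_{0\le e\le b}\big[c(e)+G_{j-1}(R-r,P-e)\big],\ c(b)+G_{j-1}(R,P-b)\Big\}. \tag{9}$$

Finally, let $G(R,P)=\sup_{J\ge1}\frac1JG_J(JR,JP)$.

For $R>0$, the term $J=1$ equals $E_1(R,P)$. The main result is the following.

**Theorem 1.** *For every continuous positive definite $S$, every $P>0$ and all $0<R'<R$,*

$$\underline E(R',P)\ge G(R,P)\qquad\text{and}\qquad\overline E(R,P)\le G(R',P). \tag{10}$$

*Hence $E_{\rm fb}(R,P)=\lim_{R'\uparrow R}G(R',P)$ for every $R>0$. Moreover, $\underline E=\overline E=G$ wherever the monotone function $G(\cdot,P)$ is continuous.*

**Theorem 2.** *In the following cases $\underline E=\overline E=E_{\rm fb}=E_1$ for all $R,P>0$.*

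*(a) For the parallel Gaussian channel, let $\nu=\nu(R)$ solve $\sum_\ell\frac12[\log(\nu/N_\ell)]^+=R$. Then*

$$E_{\rm fb}(R,P)=\max_{0\le\theta<1/(2\nu)}\Big\{\theta P+\frac12\sum_{\ell:N_\ell<\nu}\log\frac{1-2\theta\nu}{1-2\theta N_\ell}\Big\}. \tag{11}$$

*(b) For the noise (4), $E_{\rm fb}(R,P)$ is given by (5).*

The right side of (11) is Ebert's sphere-packing exponent. So on the channel of [1], feedback attains that exponent at every rate and never exceeds it.

**Theorem 3.** *There are two independent parallel channels, one white and one of the form (4), such that $E_{\rm fb}(R,P)\ge G(R,P)>E_1(R,P)$ for some $R,P>0$.*

Thus the recursion in Theorem 1 cannot be replaced by (8) in general.

## III. Preliminaries for the Proof of Theorem 1

### A. Diagonalizing the Channel Together with Its Energy

Fix $m,\rho,\theta$. Write $K=K_m$, and let $W(y|x)$ be the density of $\mathcal N(x,K)$. Multiplying all signals by $\sqrt{2\theta}$ changes neither (6) nor (14) below. We therefore take $2\theta=1$ in Lemma 1 and in the proof of Proposition 2.

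**Lemma 1.** *For each admissible $B$ there are invertible matrices $T,U$ with $T^tT=\Omega_B$ such that, with $y'=Ty$, $x'=U(x-By)$ and $\gamma_i=\sqrt{1+\lambda_i}$,*

$$(y-x)^tK^{-1}(y-x)-\|x\|^2=\sum_i\big[(y_i'-\gamma_ix_i')^2-x_i'^2\big]. \tag{12}$$

*Consequently,*

$$W(y|x)\,e^{\|x\|^2/2}=\frac{|\det T|}{\sqrt{\det(K\Omega_B)}}\prod_i\mathcal N(y_i';\gamma_ix_i',1)\,e^{x_i'^2/2}. \tag{13}$$

*Proof.* The left side of (12) is a quadratic form with $Lm$ positive and $Lm$ negative squares. In the variables $y$ and $v=x-By$, its restriction to $v=0$ is $y^t\Omega_By$. By Sylvester's law of inertia, completing the square in $y$ leaves a negative definite form in $v$. The form therefore equals $\|Ty-\Gamma Uv\|^2-\|Uv\|^2$ for some $\Gamma$. After multiplying $T$ and $U$ by orthogonal matrices, we may take $\Gamma$ diagonal and nonnegative.

The inverse of the matrix of a quadratic form transforms like a covariance matrix. In the coordinates $(x,y-x)$ this inverse is $\operatorname{diag}(-I,K)$, so its block for $y$ is $K-I$. In the coordinates $(x',y'-\Gamma x')$ it is $\operatorname{diag}(-I,I)$, so its block for $y'$ is $I-\Gamma^2$. Hence $\Gamma^2-I=T(I-K)T^t$, which is similar to $\Omega_B(I-K)$. ∎

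### B. Duality between Linear Schemes and Test Channels

A *test channel* is a product $V(y|x)=\prod_{k\le m}V(\boldsymbol y_k|\boldsymbol y^{k-1},\boldsymbol x^k)$ of positive conditional densities. For every feedback strategy $x(y)$, the function $y\mapsto V(y|x(y))$ is then a probability density.

**Proposition 2.** *$A_m(\rho,\theta)$ is the least number $a$ for which some test channel $V$ and some probability density $Q$ satisfy*

$$V(y|x)^{s}\le e^{a}\,W(y|x)\,Q(y)^\rho\,e^{\theta\|x\|^2}\qquad\text{for all }x,y\in\mathbb R^{Lm}. \tag{14}$$

*If (14) holds, it also holds for the marginals on the first $k\le m$ channel uses.*

*Proof.* **Step 1: a maximizer exists.** Put $\tilde B=B(I-B)^{-1}$. Then

$$\Omega_B=(I-B)^t(K^{-1}-\tilde B^t\tilde B)(I-B),\qquad\det(K\Omega_B)=\det(I-\tilde BK\tilde B^t). \tag{15}$$

So $\tilde B$ is bounded on the admissible set. The same holds for $B=I-(I+\tilde B)^{-1}$, which is a polynomial in the nilpotent matrix $\tilde B$. The admissible set is open and contains $0$, and the objective in (6) tends to $-\infty$ at its boundary. Fix a maximizer $B$ and apply Lemma 1.

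Call $i$ *active* if $\rho\lambda_i>1$. Put $(\kappa_i,q_i)=(\frac{\lambda_i}{1+\lambda_i},\rho\lambda_i)$ for active $i$, and $(\kappa_i,q_i)=(\frac1s,1)$ otherwise. The function $\psi_\rho$ is continuously differentiable and nondecreasing, and

$$\psi_\rho(\lambda_i)=\frac\rho2\log q_i-\frac s2\log(s\kappa_i),\qquad 1+2\lambda_i\psi_\rho'(\lambda_i)=s\kappa_i.$$

**Step 2: optimality implies causality.** Replace $B$ by $B+\epsilon\Delta$ with $\Delta$ strictly causal. Substituting $x=(B+\epsilon\Delta)y$ in (12) gives

$$\Omega_{B+\epsilon\Delta}=T^t(I+D)T,\qquad D=-\epsilon(C+C^t)+O(\epsilon^2),\qquad C=\Gamma U\Delta T^{-1}.$$

The new eigenvalues in (6) are those of $(I+D)^{1/2}\operatorname{diag}(\lambda_i)(I+D)^{1/2}$. On symmetric matrices, the gradient of $X\mapsto\operatorname{tr}\psi_\rho(X)$ is $\psi_\rho'(X)$. To first order, the objective therefore changes by

$$\frac s2\sum_i\kappa_iD_{ii}=-\epsilon s\operatorname{tr}(\Theta\Delta),\qquad\Theta=T^{-1}\operatorname{diag}(\kappa_i\gamma_i)\,U.$$

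This must vanish for every strictly causal $\Delta$. Hence $\Theta$ is causal.

**Step 3: the test channel.** Define

$$V(y|x)=|\det T|\prod_i\mathcal N(y_i';\kappa_i\gamma_ix_i',s\kappa_i),\qquad Q(y)=|\det T|\prod_i\mathcal N(y_i';0,q_i).$$

Here $V$ is a fixed Gaussian density evaluated at $(I+\Theta B)y-\Theta x$, and $\Theta B$ is strictly causal. So $V$ applies the causal matrix $(I+\Theta B)^{-1}\Theta$ to its input and adds Gaussian noise. In particular, $V$ is a test channel.

For scalars $x,y$, expanding both sides gives

$$(y-\gamma_ix)^2-x^2+\frac{\rho y^2}{q_i}=\frac{(y-\kappa_i\gamma_ix)^2}{\kappa_i}-\frac{(1-\rho\lambda_i)^+}{s}\,x^2.$$

It follows that

$$\mathcal N(y;\kappa_i\gamma_ix,s\kappa_i)^s\le e^{\psi_\rho(\lambda_i)}\,\mathcal N(y;\gamma_ix,1)\,\mathcal N(y;0,q_i)^\rho\,e^{x^2/2},$$

with equality if $i$ is active or $x=0$. Multiplying over $i$ and using (13) proves (14) with $a=A_m$.

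**Step 4: minimality.** For active $i$ we have $q_i>s\kappa_i$. Draw these $x_i'$ independently from $\mathcal N\big(0,(q_i-s\kappa_i)/(\kappa_i\gamma_i)^2\big)$, and set the other $x_i'$ to zero. Along the strategy $x(y)=By+U^{-1}x'$, inequality (14) is an equality, and $\mathbb E_{x'}V(y|x(y))=Q(y)$. If $(\tilde V,\tilde Q,a)$ also satisfies (14), then Hölder's inequality gives

$$1=\mathbb E_{x'}\!\int\tilde V(y|x(y))\,dy\le e^{(a-A_m)/s}\int Q^{1/s}\tilde Q^{\rho/s}\,dy\le e^{(a-A_m)/s}.$$

Thus $a\ge A_m$.

For the last assertion, set the inputs after time $k$ to zero, take the $s$-th root of (14), and integrate out the later outputs using Hölder's inequality. ∎

### C. Elementary Properties

**Lemma 3.**

*(a) $A_m$ is unchanged by $(S,\theta)\mapsto(tS,\theta/t)$ for $t>0$. It is nonincreasing in $S$ and in $\theta$.*

*(b) $A_m$ is additive over independent groups of channels. For the parallel Gaussian channel, $A_m=m\sum_\ell\psi_\rho(\frac1{2\theta N_\ell}-1)$, and for $r>0$,*

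$$\Lambda(\theta,r)=\frac12\sum_{\ell:N_\ell<\nu(r)}\log\frac{1-2\theta N_\ell}{1-2\theta\nu(r)}\quad\text{if }2\theta\nu(r)<1, \tag{16}$$

*while $\Lambda(\theta,r)=\infty$ otherwise.*

*(c) $0\le A_m\le mL\psi_\rho(\bar\theta/\theta-1)$, so in particular $A_m(\rho,\bar\theta)=0$. The function $\Lambda$ is convex and nondecreasing in $r$, vanishes at $r=0$, and tends to $0$ as $\theta\downarrow0$. For all $\rho,\theta>0$ there is an $r\in[0,A(2\rho,\theta)/\rho]$ with $A(\rho,\theta)=\rho r-\Lambda(\theta,r)$.*

*Proof.* (a) The scaling is immediate. The matrix $K_m$ increases with $S$, since $v^tK_mv$ is a least linear prediction error. By (15), decreasing $K_m$ preserves admissibility and increases $\det(K_m\Omega_B)$. It also increases the positive eigenvalues $\lambda_i$, by the min–max principle for the quotient $v^t(\frac1{2\theta}I-K_m)v/v^t\Omega_B^{-1}v$. Monotonicity in $\theta$ follows by scaling.

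(b) Direct sums of matrices $B$ give one inequality, and products of the inequalities (14) give the other. For white noise the same argument applies across time, and $B=0$ when $m=1$. This gives the formula for $A_m$.

For $\lambda>-1$ we have $\partial_\rho\psi_\rho(\lambda)=\frac12[\log(\rho(1+\lambda)/s)]^+$. So the supremum in (7) is attained where $\rho/s=2\theta\nu(r)$, which gives (16). The infinite case follows by monotonicity in $\theta$.

(c) Compare $S$ with $N_{\min}I$ and $N_{\max}I$ using (a) and (b). The derivative just computed shows that $A$ is convex and nondecreasing in $\rho$. Take $r$ to be a subgradient at $\rho$. ∎

**Lemma 4.**

*(a) $G_j$ is nonincreasing in $R$. It is nondecreasing and $\bar\theta$-Lipschitz in $P$. Also $G_j(R,0)=0$, and $G_j(R,P)=\bar\theta P$ for $R\le0$.*

*(b) $G_j(R,P)\ge\theta P-j\Lambda(\theta,R/j)$ for $j\ge1$, $R\ge0$ and $0\le\theta<\bar\theta$.*

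*(c) $G$ is nonincreasing in $S$ and is unchanged by $(S,P)\mapsto(tS,tP)$.*

*Proof.* Each statement follows by induction on $j$. For the Lipschitz bound, compare a move $(\theta,r,b)$ at energy $P+\delta$ with the move $(\theta,r,\min\{b,P\})$ at energy $P$. The only reply not covered directly by induction is an abort with $b>P$. Its value is at most $c(b)+\bar\theta(P+\delta-b)\le c(P)+\bar\theta\delta$.

For $R\le0$, use $r=b=0$. For (b), use $\theta$ and the rate $R/j$ in every round, with $b$ equal to the remaining energy. For (c), use Lemma 3(a). ∎

### D. Online Gradient Ascent

**Lemma 5** (Zinkevich [17]). *Let $\mathcal P$ be a compact convex set of diameter $\delta$, and let $p_1\in\mathcal P$. Let $p_{j+1}$ be the projection of $p_j+h_j/\sqrt J$ onto $\mathcal P$, where $\|h_j\|\le\bar h$. Then for all $t\le J$ and $p\in\mathcal P$,*

$$\sum_{j\le t}\langle p-p_j,h_j\rangle\le\tfrac12(\delta^2+\bar h^2)\sqrt J.$$

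*Proof.* Sum the inequalities $\|p_{j+1}-p\|^2\le\|p_j-p\|^2-\frac2{\sqrt J}\langle p-p_j,h_j\rangle+\bar h^2/J$. ∎

## IV. Proof of Theorem 1

### A. Reducing to Autoregressive Noise

Decreasing the noise covariance cannot increase $\varepsilon^*$. To see this, write the larger noise as the smaller noise plus an independent Gaussian vector. Fix the best realization of that vector, and let both terminals add it to the outputs.

Approximate $S^{-1}$ uniformly by trigonometric polynomials. For each $\eta>0$ this gives an autoregressive spectrum $S_0$ with $S_0\preceq S\preceq(1+\eta)S_0$. By Lemma 4(c), the bounds (10) for $S_0$ and $(1+\eta)S_0$ imply that, for $S$,

$$\underline E(R',P)\ge G\big(R,\tfrac P{1+\eta}\big),\qquad\overline E(R,P)\le G\big(R',(1+\eta)P\big).$$

By Lemma 4(a) we may let $\eta\to0$.

So assume that the noise is autoregressive of order $d$. Given the past, the next $m$ noise vectors have law $\mathcal N(\mu,K_m)$, where $\mu$ is a linear function of the last $d$ noise vectors. This linear map has norm at most $\sqrt{N_{\max}/N_{\min}}$ for every $m$, because $\operatorname{Cov}(\mu)\preceq N_{\max}I$ and $\mathsf T_d(S)\succeq N_{\min}I$.

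### B. Controlling the Energy of a Linear Scheme

Call a pair $(r,\xi)$ *$\theta$-attainable* if there are feedback schemes of length $k\to\infty$, with no power constraint, that have the following properties uniformly over the message and the past noise:

- they carry at least $kr-o(k)$ nats;
- their error probability decays faster than every exponential in $k$;
- their input $X$ satisfies $\mathbb E\,e^{\theta\|X\|^2}\le e^{k\xi+o(k)}$.

The set of such pairs is convex by concatenation, and closed by a diagonal argument.

**Lemma 6.** *Let $0<\theta<\bar\theta$. The pair $(r,\Lambda(\theta,r))$ is $\theta$-attainable whenever $\Lambda(\theta,r)<\infty$. The pair $(r,1)$ is $\theta$-attainable for some $r>0$.*

*Proof.* Normalize $2\theta=1$. Fix $m$, $\rho$ and an admissible $B$, and use $t$ frames of length $d+m$. Each frame starts with $d$ zero inputs, so both terminals learn $\mu$ and subtract it from the outputs. The source then sends $x=By+U^{-1}x'$, where $x'$ is chosen before the frame.

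Set $x_i'=0$ for inactive $i$. For active $i$, put

$$a_i=\sqrt{\rho(1+\lambda_i)/s}>1,\qquad\omega_i=1-\frac1{\rho\lambda_i},$$

and update between frames by the Schalkwijk–Kailath rule

$$x'_{i,j+1}=a_i\big(x'_{i,j}-\omega_i\,y'_{i,j}/\gamma_i\big).$$

A Gaussian integral, using $1-a_i^2\omega_i/\gamma_i^2=1/(s\kappa_i)$, gives

$$\int\mathcal N(y;\gamma_ix,1)\,e^{x^2/2}\exp\Big(\frac{a_i^2(x-\omega_iy/\gamma_i)^2}{2\omega_i}\Big)dy=\sqrt{s\kappa_i}\;e^{x^2/(2\omega_i)}.$$

Applying this identity and (13) to each frame yields

$$\mathbb E\exp\Big(\frac{\|X\|^2}2+\sum_{i\text{ active}}\frac{x_{i,t+1}'^2}{2\omega_i}\Big)=\exp\Big(t\xi_0+\sum_{i\text{ active}}\frac{x_{i,1}'^2}{2\omega_i}\Big), \tag{17}$$

where $\xi_0=-\frac12\log\det(K\Omega_B)+\frac12\sum_i\log(s\kappa_i)$.

Encode the message by choosing each active $x_{i,1}'$ from a grid in $[-1,1]$ with spacing $2ta_i^{-t}$. The destination can compute $x_{i,1}'-a_i^{-t}x_{i,t+1}'$ from its outputs. It therefore errs only if some $|x'_{i,t+1}|\ge t$. By (17), this has probability at most $e^{O(t)-t^2/2}$. Hence $(r_0,\xi_0)/(m+d)$ is attainable, where $r_0=\sum_{i\text{ active}}\log a_i$. Note that $\rho r_0-\xi_0$ is exactly the objective in (6).

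Let $\xi(r)$ be the least attainable $\xi$ at rate $r$. This function is closed, convex, nonnegative, and zero for $r\le0$. We have shown that its convex conjugate is at least $A(\rho,\theta)$ for every $\rho>0$. Taking conjugates again gives $\xi(r)\le\Lambda(\theta,r)$.

For the second claim, $K_m$ has an eigenvalue below $1/(2\theta)$ when $m$ is large. Taking $B=0$ and $\rho$ large then gives $r_0>0$. Time-sharing with silence makes $\xi\le1$. ∎

### C. Concatenating Rounds to Obtain the Lower Bound

We prove the following claim by induction on $j$.

> For every state $(R,P)$, every $\eta>0$ and all large $k$, there is a code of length at most $(j+\eta)k$ that carries at least $k(R-\eta)$ nats, never uses energy above $kP$, and has error probability at most $e^{-k(G_j(R,P)-\eta)}$ for every message and every past noise.

The case $j=0$ is trivial. In the inductive step it suffices to lose $O(\eta)$ in place of $\eta$. Choose a move $(\theta,r,b)$ within $\eta$ of the supremum in (9), and use three phases.

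1. **Data.** For $k$ channel uses, run the scheme of Lemma 6 for $(\theta,r)$ on the first part of the message. If an input would raise the energy above $kb$, abort and stay silent for the rest of the phase. Let $ke$ be the energy used, with $e=b$ after an abort.
2. **Flag.** For $\lfloor\eta k\rfloor$ channel uses, send one bit that says whether an abort occurred. Use the second scheme of Lemma 6 with parameter $\bar\theta-\eta$. Its energy $kf$ satisfies $\mathbb E\,e^{(\bar\theta-\eta)kf}\le e^{2\eta k}$. If $e+f>P$, fall silent before the constraint is violated, and count an error.
3. **Remainder.** Let $R_*=R$ after an abort and $R_*=R-r$ otherwise. Send the undelivered part of the message by the inductive code for $(R_*,P_*)$, where $P_*$ is $P-e-f$ rounded down to a multiple of $\eta$.

Outside the error already counted and an event of superexponentially small probability, the destination decodes the flag and any data that were not aborted. It can then reconstruct the corresponding inputs, so it knows $e$, $f$ and the code used in phase 3. Only finitely many such codes occur.

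By Lemma 4(a), the conditional error probability given the first two phases, including the case $e+f>P$, is at most

$$\exp\big(-k\,[\,G_{j-1}(R_*,P-e)-\bar\theta\min\{f,P\}-O(\eta)\,]\big).$$

Since $\bar\theta\min\{f,P\}\le(\bar\theta-\eta)f+\eta P$, averaging over the flag phase costs a factor $e^{O(\eta)k}$. The choice of move gives $G_{j-1}(R_*,P-e)\ge G_j(R,P)-c(e)-\eta$. Finally, $ke$ is at most the energy of the uninterrupted data scheme, so $\mathbb E\,e^{kc(e)}\le1+e^{o(k)}$. This proves the claim.

Apply the claim to the state $(JR,JP)$ with $j=J$ and $k=\lfloor n/(J+\eta)\rfloor$. Letting $\eta\to0$ and taking the supremum over $J$ gives the first inequality in (10).

### D. Constructing a Test Channel along the Codeword

We turn to the converse. Fix a sequence of $(n,\lceil e^{nR}\rceil,P)$-feedback codes, and put $g=G(R',P)\le\bar\theta P$. Since $K_n\preceq\mathsf T_n(S)$, we may assume that the autoregression starts from the zero state.

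Fix a small $\eta>0$, and let $\mathcal P=[\eta,1/\eta]\times[\eta,\bar\theta-\eta]$. For each $(\rho,\theta)\in\mathcal P$, choose $r(\rho,\theta)$ as in Lemma 3(c). These rates are at most $\bar r=A(2/\eta,\eta)/\eta$. Put

$$b=\frac{P(1+\bar r)}\eta,\qquad\bar h=\bar r+b+1+\frac{A(1/\eta,\eta)+\bar\theta b+2}\eta.$$

Fix a finite grid in $\mathcal P$ that comes within $\eta/\bar h$ of every point. Then fix a large integer $J$, and let $m=\lceil(1+2\eta)n/J\rceil$. Of these quantities only $m$ depends on $n$, and $o(1)$ refers to $n\to\infty$.

For each message $w$, let $W_w$ be the true output density. We build a second density $V_w$, one channel use at a time.

**Blocks.** A block ends after $m$ channel uses or at time $n$. It also ends just before an input that would raise its energy, *not counting its first input*, above $mb$. Let $me_j$ be the energy of block $j$ counted in this way. Each block stopped by the energy rule accounts for energy above $mb$, from its second input through the first input of the next block. These ranges are disjoint. So for large $J$, the number of blocks is at most $n/m+nP/(mb)+1\le J$.

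**Removing the memory.** At the start of a block, let $\mu$ be the conditional mean of its noise and $\boldsymbol x_1$ its first input. The vector $\mu+(\boldsymbol x_1,0,\dots,0)$ is a linear function of $L(d+1)$ real numbers, with norm bounded uniformly in $m$. Round those numbers to integers, and call the resulting vector $v$. Set

$$\tilde x=x+\mu-v,\qquad\tilde y=y-v.$$

The true conditional density of the block is exactly $W(\tilde y|\tilde x)$, and $\|\tilde x\|\le\sqrt{me_j}+O(1)$.

**Test channels.** Before block $j$ we choose a grid point $(\rho_j,\theta_j)$, as described below. Take $V$ and $Q$ from Proposition 2 for this point, and generate the block by $V(\tilde y|\tilde x)$. Define

$$D_j=\frac1m\log\frac{V(\tilde y|\tilde x)}{W(\tilde y|\tilde x)},\qquad I_j=\frac1m\log\frac{V(\tilde y|\tilde x)}{Q(\tilde y)},$$

using marginals if the block is shorter than $m$. Since the grid is finite, Proposition 2 gives, on every sample path,

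$$D_j+\rho_jI_j\le A(\rho_j,\theta_j)+\theta_je_j+o(1). \tag{18}$$

**The auxiliary game.** In parallel, we play the $J$-round game of Definition 4 from $(R_0,P_0)=(JR',JP)$. In round $j$ we make the move $(\theta_j,r_j,\min\{b,P_{j-1}\})$, where $r_j=r(\rho_j,\theta_j)$. The adversary gives a reply that attains the minimum in (9), which exists by Lemma 4(a). Let $c_j$ be its payment and $e_j'=P_{j-1}-P_j$. For every $t\le J$,

$$\sum_{j\le t}c_j+G_{J-t}(R_t,P_t)\le Jg. \tag{19}$$

**Choosing the parameters.** Run the algorithm of Lemma 5 on $\mathcal P$ with

$$h_j=(I_j-r_j,\ e_j'-e_j),$$

and let $(\rho_j,\theta_j)$ be a grid point nearest to $p_j$.

**Closing.** Let $t$ be the first index with $\sum_{j\le t}r_j\ge J(R'+\eta)$, or the last block if there is no such index. All channel uses after block $t$ form one closing block with no energy limit. There we remove the memory as before and use the pair $(V,Q)$ for blocklength $n$ and parameters $(1/\eta,\bar\theta)$. Define $D_*,I_*,e_*$ as above, still normalized by $m$. Since $A_n(1/\eta,\bar\theta)=0$,

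$$D_*+I_*/\eta\le\bar\theta e_*+o(1). \tag{20}$$

Every choice above depends only on $w$ and on earlier outputs. Hence $V_w$ is a probability density.

### E. Bounding the Two Log-Likelihood Ratios

Within each block, the running ratios $W/V$ and $Q/V$ are nonnegative martingales of mean one under $V_w$. By optional stopping and Markov's inequality, with $V_w$-probability at least $1-2(J+1)e^{-\sqrt n}$, all of $D_j,I_j,D_*,I_*$ are at least $-\sqrt n/m$. We work on this event. For large $n$, (18) then gives $\|h_j\|\le\bar h$.

We have $A(\rho_j,\theta_j)=\rho_jr_j-\Lambda(\theta_j,r_j)$ and $c_j\ge\theta_je_j'-\Lambda(\theta_j,r_j)$. So (18) implies

$$D_j+\langle(\rho_j,\theta_j),h_j\rangle\le c_j+o(1).$$

Sum over $j\le t$ and apply Lemma 5, whose bound is at most $\eta J$ for large $J$. Rounding to the grid costs at most $\eta J$ more. Thus, for every $(\rho,\theta)\in\mathcal P$,

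$$\sum_{j\le t}(D_j+\rho I_j)\le\rho\sum_{j\le t}r_j+\sum_{j\le t}c_j+\theta\sum_{j\le t}(e_j-e_j')+3\eta J. \tag{21}$$

We claim that some $\theta\in[\eta,\bar\theta-\eta]$ satisfies

$$\sum_{j\le t}c_j+\theta\sum_{j\le t}(e_j-e_j')+\bar\theta e_*\le Jg+\eta JP. \tag{22}$$

Note that $\sum_{j\le t}e_j+e_*\le JP$ by (2), and that $\sum_{j\le t}e_j'=JP-P_t$.

If the threshold defining $t$ is never reached, then $e_*=0$. The choice $\theta=\eta$ and (19) give (22).

Suppose the threshold is reached. If $P_t>0$, every aborted round consumed energy $b$. The aborted rounds then lost total rate at most $\bar rJP/b\le\eta J$, so $R_t\le0$. Hence $G_{J-t}(R_t,P_t)=\bar\theta P_t$, and this also holds if $P_t=0$. Take $\theta=\bar\theta-\eta$. The last two terms on the left of (22) sum to at most $\bar\theta P_t+\eta JP$, and (19) again gives (22).

Let $D$ and $I$ be the totals over all blocks, including the closing block. For large $J$ we have $\sum_{j\le t}r_j\le J(R'+2\eta)$. Combining (20)–(22) gives

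$$D+\rho I\le J\big[g+\rho(R'+2\eta)+\eta(P+4)\big]\qquad\text{for all }\rho\in[\eta,1/\eta].$$

Both $D$ and $I$ are at least $-o(1)$. Taking $\rho=\eta$ and then $\rho=1/\eta$ yields

$$mD\le n\big(g+O(\eta)\big),\qquad mI\le n\big(R'+O(\eta)\big), \tag{23}$$

where the implied constants depend only on $R'$, $P$ and $\bar\theta$.

### F. Combining the Bounds to Obtain the Upper Bound

Let $\mathcal G_w$ be the set of outputs on which (23) holds and all noise vectors have norm at most $n$. Under $W_w$, the noise bound fails with superexponentially small probability. Since $V_w/W_w=e^{mD}\le e^{O(n)}$ whenever (23) holds, we get $V_w(\mathcal G_w)\to1$ uniformly in $w$.

A *schedule* lists the starting times, parameters and rounded integers of all the blocks. Only $n^{O(1)}$ schedules occur on the sets $\mathcal G_w$. For a fixed schedule, the product of the shifted densities $Q$ is a probability density that does not depend on $w$. Let $\bar Q$ be the uniform mixture of these densities. On $\mathcal G_w$, (23) gives

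$$V_w\le e^{n(g+O(\eta))}\,W_w,\qquad V_w\le n^{O(1)}e^{n(R'+O(\eta))}\,\bar Q.$$

Let $\mathcal D_w$ be the decoding sets, and let $M=\lceil e^{nR}\rceil$. These sets are disjoint, so for small $\eta$,

$$\frac1M\sum_wV_w(\mathcal G_w\cap\mathcal D_w)\le n^{O(1)}e^{-n(R-R'-O(\eta))}\to0.$$

The error probability is therefore at least

$$\frac1M\sum_wW_w(\mathcal G_w\setminus\mathcal D_w)\ge(1-o(1))\,e^{-n(g+O(\eta))}.$$

Letting $\eta\to0$ proves the second inequality in (10). ∎

## V. Proofs of Theorems 2 and 3

### A. Solving the Recursion When $\Lambda$ Is Convex

**Lemma 7.** *Suppose $\Lambda(\cdot,r)$ is convex on $[0,\bar\theta)$ for each $r$, and $\Lambda(\theta,\cdot)$ is a continuous map into $[0,\infty]$ for each $\theta<\bar\theta$. Then $G=E_1$ for $R>0$.*

*Proof.* For $j\ge1$ and real $R,P$, define

$$U_j(R,P)=\sup_{0\le\theta<\bar\theta}\{\theta P-j\Lambda(\theta,R^+/j)\}.$$

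This function is jointly lower semicontinuous and nonincreasing in $R$. It is convex and nondecreasing in $P$, and it vanishes for $P\le0$. By Lemma 4, it suffices to prove $G_j\le U_j$ for $R>0$.

Fix a move $(\theta,r,b)$. If $j=1$, the adversary delivers with $e=0$ when $r<R$ and aborts otherwise. Either reply has value at most $U_1(R,P)$.

Let $j\ge2$. For $x\in[0,r]$, put

$$\mathcal E(x)=\{e\in[0,P]:\ U_1(x,e)+U_{j-1}(R-x,P-e)\le U_j(R,P)\}.$$

If the domains of two proper convex functions share an interior point, the conjugate of their sum is the infimal convolution of their conjugates, and the infimum is attained [20, Th. 16.4]. So the least value of the sum in the definition of $\mathcal E(x)$ is

$$\sup_\theta\Big\{\theta P-\Lambda(\theta,x)-(j-1)\Lambda\Big(\theta,\frac{(R-x)^+}{j-1}\Big)\Big\}.$$

This is at most $U_j(R,P)$, because $\Lambda$ is convex and nondecreasing in the rate. Hence $\mathcal E(x)$ is a nonempty interval. The graph of $\mathcal E$ is closed, and $0\in\mathcal E(0)$ because $U_{j-1}\le U_j$.

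If $\mathcal E(r)$ meets $[0,b]$, the adversary delivers with such an $e$, and induction finishes the proof. Otherwise, consider the set of $x$ for which $\mathcal E(x)$ meets $[0,b]$, and the set for which it meets $[b,P]$. These sets are closed and nonempty, and they cover $[0,r]$. They therefore intersect, so $b\in\mathcal E(x)$ for some $x\le r$. By induction, an abort has value

$$c(b)+G_{j-1}(R,P-b)\le U_1(x,b)+U_{j-1}(R-x,P-b)\le U_j(R,P).\qquad∎$$

Define

$$\varphi(u,x)=\frac12\log\frac{1-u}{1-ue^{2x}},$$

with $\varphi(u,0)=0$, and $\varphi(u,x)=\infty$ if $x>0$ and $ue^{2x}\ge1$. The following lemma is proved in the Appendix.

**Lemma 8.** *For the noise (4), $\Lambda(\theta,r)=\varphi(2\theta N(r),r)$.*

*Proof of Theorem 2.* For $\nu\ge N$, the function $\theta\mapsto\log\frac{1-2\theta N}{1-2\theta\nu}$ is convex on $[0,\frac1{2\nu})$. So the functions in (16) and Lemma 8 satisfy the hypotheses of Lemma 7. They are also jointly continuous maps from $[0,\bar\theta]\times(0,\infty)$ into $[0,\infty]$, which makes $E_1$ continuous in $R>0$. Now apply Theorem 1. ∎

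### B. Showing That Adapting the Rate Can Help

*Proof of Theorem 3.* Let $\delta>0$ be small, and put $R=\delta^2$. Take one white channel of variance $1/2$, and one channel (4) with $\beta=0$ and $\alpha=-e^{-R}$. Choose $\sigma$ so that

$$v(x)=2N(x)=2\sigma^2(1-e^{-R-x})^2$$

satisfies $v(R)=1-\delta$. Below, $c_0$ and $C_0$ denote positive absolute constants that may change from line to line. We have $c_0\le Rv'(x)\le C_0$ on $[0,R]$. By Lemmas 3(b) and 8,

$$\Lambda(\theta,r)=\min_{0\le x\le r}\{\varphi(\theta v(x),x)+\varphi(\theta,r-x)\}. \tag{24}$$

For $u<1$ we have $\varphi(u,x)\ge ux/(1-u)$. We also have $\varphi(u,x)\le C_0x/(1-u)$ when $x/(1-u)$ is small.

**Step 1: $\Lambda(\cdot,R)$ is not convex.** Taking $x=R(1-\delta^{2/3})$ and $x=R$ in (24) gives, respectively,

$$\Lambda(1-\delta^{4/3},R)\le C_0R\delta^{-2/3},\qquad\Lambda(1+\delta/2,R)\le C_0R/\delta.$$

So the lower convex envelope of $\Lambda(\cdot,R)$ is at most $C_0R\delta^{-2/3}$ on $[1-\delta^{4/3},1]$.

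In contrast, $\Lambda(\theta,R)\ge c_0R\delta^{-7/10}$ for $\theta\ge1-\delta^{7/5}$. Indeed, the second term of (24) is this large if $R-x\ge R\delta^{7/10}$, and the first term is this large otherwise. Hence $\Lambda(\cdot,R)$ lies strictly above its envelope on $[1-\delta^{7/5},1]$.

The function $\Lambda(\cdot,R)$ is lower semicontinuous, nondecreasing, and infinite beyond $1+2\delta$. It therefore has a supporting line of some slope $P>0$ that touches it at two points

$$\theta_a<1-\delta^{7/5},\qquad1<\theta_b\le1+2\delta.$$

Both points attain $E_1=E_1(R,P)$. At $\theta_b$ only the colored channel is used. Since $\partial_u\varphi\ge x/(1-u)^2$ and $1-\theta_bv(R)\le\delta$, we get

$$\rho_b:=\partial_r\Lambda(\theta_b,R)\ge c_0\delta^{-2}.$$

**Step 2: a profitable first move.** Let $\theta=(1+\theta_a)/2$, and write $\theta=(1-\pi)\theta_a+\pi\theta_b$. Then $\pi\ge c_0\delta^{2/5}$. For small $\delta$,

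$$\pi\rho_bR\ge c_0R\delta^{-8/5}>C_0R\delta^{-7/5}\ge\varphi(\theta,2R)\ge\Lambda(\theta,2R). \tag{25}$$

In the state $(JR,JP)$, make the move $(\theta,2R,JP)$ and let $J\to\infty$. An abort pays more than $JE_1$ for large $J$, because $\theta P>\theta_aP\ge E_1$. After a delivery with energy $e$, Lemma 4(b) bounds the remaining value below by both

$$JE_1-\theta_ae\qquad\text{and}\qquad JE_1-\theta_be+\rho_bR-o(1).$$

Average these bounds with weights $1-\pi$ and $\pi$, and add $c(e)\ge\theta e-\Lambda(\theta,2R)$. The terms in $e$ cancel. By (25), $G_J(JR,JP)>JE_1$ for large $J$. ∎

## VI. Concluding Remarks

### A. Novel Ingredients in the Proof of Theorem 1

1. Weighting a channel with memory by the exponential of its input energy turns it, under linear feedback, into independent scalar channels (Lemma 1).
2. The natural test channel for these scalar channels would in general need to see future inputs. The first-order optimality condition for the feedback matrix says exactly that it does not (Proposition 2). The resulting inequality holds pointwise, so it applies to arbitrary nonlinear codes.
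3. The converse tunes two parameters, one for information and one for energy, by online gradient ascent against an auxiliary game. This requires no smoothness or convexity of the reliability function.

### B. Major Difficulties in Simplifying the General Formula

Like the Cover–Pombra capacity formula, (7) is a limit of finite-dimensional problems, and we have evaluated it only in the cases above. Theorem 3 shows that the recursion (9) is needed, and we have no closed form for it when $\Lambda$ is not convex in $\theta$. We have also not proved that $G(\cdot,P)$ is continuous for every spectrum. This is why Definition 2 takes a limit from the left, a convention that can matter at no more than countably many rates.

### C. Future Work

For rational spectra, the feedback capacity is the value of a finite-dimensional program [6]. A corresponding program for $\Lambda$ would remove the limit in (7). It would also be useful to characterize the spectra for which $E_{\rm fb}=E_1$.

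## Appendix: Proof of Lemma 8

Symbols introduced here are local to this appendix. Multiplying all signals by $(-1)^k$ if necessary, assume $\alpha\le\beta$. Normalize $2\theta=1$, so that the noise filter is

$$H(z)=h\,\frac{1+\alpha z}{1+\beta z},$$

where $h$ is the original value of $\sigma\sqrt{2\theta}$. A subscript $m$ denotes the $m\times m$ lower triangular Toeplitz matrix of a causal filter. Thus $K_m=H_mH_m^t$.

Fix $r>0$, and put $a=e^{-r}$ and $u=H(a)^2$. We must show that $\Lambda=\varphi(u,r)$. It suffices to treat $u<a^2$, since the remaining case follows by monotonicity in $\theta$. Define

$$q=\frac{1-a^2}{1-u},\qquad b=\frac{1-q}a,\qquad k=\frac{1+\beta a}{1+\alpha a},\qquad d=\frac{q\beta}k+(1-q)\alpha,$$

$$F(z)=-\frac{qH(a)}a\,\frac z{1-bz},\qquad\tau(z)=\sqrt{\frac ba}\;\frac{1-az}{1-bz}.$$

Then $0<q<1$, $0<b<a$, $k\ge1$, $|d|<1$ and $\log\tau(0)=-\varphi(u,r)$. Direct multiplication gives

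$$1-|F|^2=|\tau|^2\ \text{ on }|z|=1,\qquad\Phi:=H+F=\frac{h(1-z/a)(1+dz)}{(1+\beta z)(1-bz)}.$$

**Upper bound on $\Lambda$.** Take $B=F_m\Phi_m^{-1}$. Then $\Omega_B=\Phi_m^{-t}(I-F_m^tF_m)\Phi_m^{-1}$ and $I-F_m^tF_m\succeq\mathsf T_m(|\tau|^2)$. So $B$ is admissible, and $\det(K_m\Omega_B)\ge\tau(0)^{2m}$.

Let $v=(1,a,\dots,a^{m-1})^t$. In Euclidean norm, $H_m^tv=H(a)v+O(a^m)$, and $\Phi_m^tv=O(a^m)$ because $\Phi(a)=0$. The largest $\lambda_i$ is therefore at least

$$\frac{v^t(I-K_m)v}{v^t\Omega_B^{-1}v}\ge c_0\,a^{-2m}$$

for some $c_0>0$ and all large $m$. Since $\psi_\rho(\lambda)=\frac\rho2\log\lambda+O(1)$ as $\lambda\to\infty$, we obtain $A(\rho,\theta)\ge\rho r-\varphi(u,r)$ for every $\rho$. Hence $\Lambda\le\varphi(u,r)$.

**Lower bound on $\Lambda$.** We construct a pair $(V,Q)$ for Proposition 2. Write $f^*(z)=f(1/z)$, $\bar\alpha=\alpha a$ and $\bar\beta=\beta a$. Put

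$$\rho=\frac u{a^2-u}\Big(1+\frac{q(k-1)}{1+\bar\beta}\Big)>0,\qquad\chi=\frac1s\Big(\frac\rho\Phi-\frac{F^*}{\tau\tau^*}\Big).$$

In the closed unit disc, each of the two terms of $\chi$ has a pole only at $a$. The residue of $F^*/(\tau\tau^*)$ there is $-q^2H(a)/(b(1-a^2))$, and

$$\Phi'(a)=-\frac{H(a)}a\Big(\frac1q+\frac{k-1}{1+\bar\beta}\Big).$$

Our choice of $\rho$ makes the residues cancel. So $\chi$ is analytic on the closed disc.

Define

$$\Sigma=\frac{\Phi\Phi^*}{\tau\tau^*}=\frac{h^2(1+dz)(1+d/z)}{ab\,(1+\beta z)(1+\beta/z)}.$$

We claim that

$$\Sigma\ge\rho(1-|H|^2)\quad\text{on }|z|=1. \tag{26}$$

By continuity, assume $\beta\ne-a$. At $z=a$ we have $FF^*=1$, $F=-H$ and $\Phi F^*/(\tau\tau^*)=\rho$. So at that point $\Sigma=\rho\Phi^*/F^*=\rho(1-HH^*)$. The function

$$(1+\beta z)(1+\beta/z)\,[\Sigma-\rho(1-HH^*)]$$

is affine in $z+1/z$ and vanishes at $a$. It therefore equals $\kappa(1-az)(1-a/z)$ for some constant $\kappa$. Comparing coefficients of $z$ gives $\kappa a=\rho\beta-\rho h^2\alpha-h^2d/(ab)$. Substituting $h^2=k^2u$ and using $\bar\beta-k\bar\alpha=k-1$, we find

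$$\kappa=\frac{u(k-1)\,\ell(u)}{a^2(a^2-u)(1+\bar\beta)(1-u)},$$

$$\ell(u)=(1-u)(1+\bar\beta)(a^2k-\bar\beta)+(1-a^2)(\bar\beta-\bar\alpha k^2u).$$

The affine function $\ell$ satisfies $\ell(0)\ge a^2-\bar\beta^2>0$ and $\ell(a^2)=(1-a^2)(a^2k^2-\bar\beta^2)>0$. Hence $\kappa\ge0$, which proves (26).

On the unit circle, for complex $x,\epsilon$ and $y=x+H\epsilon$, expanding in the variables $\epsilon$ and $x-F\epsilon$ gives

$$|\epsilon|^2-|x|^2+\frac{\rho|y|^2}\Sigma=s\,\big|\tau\big((1-\chi F)\epsilon+\chi x\big)\big|^2-\frac{\Sigma-\rho(1-|H|^2)}{s|\Phi|^2}\,|x-F\epsilon|^2. \tag{27}$$

Setting $x=0$ and using (26) shows that $1-\chi F$ has no zero on the circle. This remains true as $h$ decreases to $0$ with $a$ fixed, and in that limit $\chi F\to0$ uniformly. By the argument principle, $1-\chi F$ has no zero in the closed disc.

Now let $x,y\in\mathbb R^m$. Put $\epsilon=H_m^{-1}(y-x)$, and let $\tilde\epsilon\in\mathbb R^m$ be the first $m$ terms of the filtered sequence $\tau((1-\chi F)\epsilon+\chi x)$. Extend $x$ and $\tilde\epsilon$ by zeros. Since $\tau(1-\chi F)$ has a stable causal inverse, this determines square-summable extensions of $\epsilon$ and $y$.

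Integrate (27) over the circle and use (26). By the Cauchy–Schwarz inequality, the integral of $|y|^2/\Sigma$ for the extended sequence is at least $y^t\mathsf T_m(\Sigma)^{-1}y$. We obtain, for the original vectors in $\mathbb R^m$,

$$\|\epsilon\|^2-\|x\|^2+\rho\,y^t\mathsf T_m(\Sigma)^{-1}y\le s\|\tilde\epsilon\|^2.$$

Let $V$ be the test channel under which $\tilde\epsilon$ is standard normal, and let $Q$ be the density of $\mathcal N(0,\mathsf T_m(\Sigma))$. The last inequality is (14) with the constant

$$sm\log\frac{\tau(0)}h+m\log h+\frac\rho2\log\det\mathsf T_m(\Sigma)=m\big(\rho r-\varphi(u,r)\big)+o(m),$$

where we used $\int\log\Sigma\,\frac{d\omega}{2\pi}=\log\frac{h^2}{ab}$. Proposition 2 gives $A(\rho,\theta)\le\rho r-\varphi(u,r)$. Hence $\Lambda\ge\varphi(u,r)$. ∎

## References

[1] S. L. Fong and V. Y. F. Tan, "A tight upper bound on the second-order coding rate of the parallel Gaussian channel with feedback," *IEEE Trans. Inf. Theory*, vol. 63, 2017; arXiv:1703.05932.

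[2] M. S. Pinsker, "The probability of error in block transmission in a memoryless Gaussian channel with feedback," *Probl. Inf. Transm.*, vol. 4, no. 4, pp. 1–14, 1968.

[3] C. E. Shannon, "Probability of error for optimal codes in a Gaussian channel," *Bell Syst. Tech. J.*, vol. 38, 1959.

[4] T. M. Cover and S. Pombra, "Gaussian feedback capacity," *IEEE Trans. Inf. Theory*, vol. 35, 1989.

[5] Y.-H. Kim, "Feedback capacity of stationary Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[6] O. Sabag, V. Kostina, and B. Hassibi, "Feedback capacity of MIMO Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

[7] D. Fay and O. Sabag, "Feedback capacity of stationary Gaussian channels: An optimal Schalkwijk–Kailath scheme," arXiv:2609.12069, 2026.

[8] J. Su, Y. Xu, and G. Han, "Variational characterization of Gaussian feedback capacity: Approximation and attainment," arXiv:2609.15977, 2026.

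[9] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback—I: No bandwidth constraint," *IEEE Trans. Inf. Theory*, vol. 12, 1966.

[10] A. D. Wyner, "On the Schalkwijk–Kailath coding scheme with a peak energy constraint," *IEEE Trans. Inf. Theory*, vol. 14, 1968.

[11] P. M. Ebert, "Error bounds for parallel communication channels," MIT Research Laboratory of Electronics, Tech. Rep. 448, 1966.

[12] E. A. Haroutunian, "Lower bound for error probability in channels with feedback," *Probl. Peredachi Inf.*, vol. 13, 1977.

[13] B. Nakiboğlu, "The sphere packing bound for DSPCs with feedback à la Augustin," arXiv:1806.11531.

[14] D. H. Jacobson, "Optimal stochastic linear systems with exponential performance criteria and their relation to deterministic differential games," *IEEE Trans. Autom. Control*, vol. 18, 1973.

[15] D. Mustafa and K. Glover, *Minimum Entropy $H_\infty$ Control*. Springer, 1990.

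[16] N. N. Krasovskii and A. I. Subbotin, *Game-Theoretical Control Problems*. Springer, 1988.

[17] M. Zinkevich, "Online convex programming and generalized infinitesimal gradient ascent," in *Proc. ICML*, 2003.

[18] A. B. Wagner, N. V. Shende, and Y. Altuğ, "A new method for employing feedback to improve coding performance," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[19] A. Böttcher and B. Silbermann, *Introduction to Large Truncated Toeplitz Matrices*. Springer, 1999.

[20] R. T. Rockafellar, *Convex Analysis*. Princeton University Press, 1970.
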